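\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\T}{\widetilde}
\newcommand{\reg}{{\rm reg}}

\begin{document}

\title[Degree and topology of surfaces in $\bbP^3$]
{The degree is not a topological invariant for complex surfaces in $\bbP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homeomorphic complex projective hypersurfaces of dimension at least three are known to have the same degree, whatever their singularities, while for plane curves this is false. We settle the remaining case, that of surfaces in $\bbP^3$, in the negative. There is a sextic homeomorphic to a smooth quartic, and one homeomorphism type can contain irreducible surfaces of arbitrarily many degrees. In fact it can contain a fixed positive proportion of all the degrees up to a given large bound. In contrast, orientation preserving homeomorphisms between normal surfaces in $\bbP^3$ preserve the degree.
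\end{abstract}

\maketitle

\section{Introduction}

This paper is about the extent to which the degree of a complex projective hypersurface can be read from its underlying topological space. Hypersurfaces are reduced, may have arbitrary singularities, and carry the Euclidean topology.

If the embedding is taken into account there is no difficulty: for an irreducible hypersurface $V\subset\bbP^{n+1}$ the group $H_1(\bbP^{n+1}\setminus V;\Z)$ is cyclic of order ${\rm deg}(V)$. The problem is the abstract one.

\begin{enumerate}[leftmargin=0pt]
\item[]{\bf Question D($n$)} Let $V,V'\subset\bbP^{n+1}$ be hypersurfaces which are homeomorphic as topological spaces. Is it true that ${\rm deg}(V)={\rm deg}(V')$?
\end{enumerate}

The answer to D($1$) is negative, since a line, a conic and a cuspidal cubic are all spheres. For smooth hypersurfaces of dimension $n\geq2$ it is positive (a result of Koll\'ar, see the introduction of \cite{FJS}). For singular hypersurfaces of dimension $n\geq 2$, Barthel and Dimca \cite{BD} showed that having degree one is a topological property. Fernandes, Jelonek and Sampaio \cite[Theorem 4.1]{FJS} answered D($n$) positively for every $n\geq3$, and more generally for set-theoretic complete intersections. Their proof rests on the fact that the hyperplane class generates $H^2(V;\Z)$, which fails for surfaces. They point out that the statement for complete intersections is false in dimension two, by work of Ebeling and of Libgober and Wood. Those examples are smooth and have high codimension. As far as we know, D($2$) has remained open.

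We show that the answer to D($2$) is negative. Thus D($n$) has a positive answer exactly when $n\geq3$. A first example is a sextic homeomorphic to a smooth quartic (Theorem \ref{sextic}). Our main result, Theorem \ref{main}, shows that the failure is not sporadic: there is $\varepsilon>0$ such that, for every large odd $D$, a single homeomorphism type contains irreducible surfaces of all the degrees
$$d\equiv D \pmod{30240},\qquad D\leq d\leq(1+\varepsilon)D.$$
The number of degrees is therefore linear in the largest one, which is the greatest possible order of growth. The modulus has not been optimized. Two simpler positive results complete the picture. Our surfaces are locally irreducible, and for such surfaces the parity of the degree is a topological invariant (Proposition \ref{parity}). Our homeomorphisms preserve the orientation, and no examples of that kind exist among normal surfaces (Theorem \ref{normal}).

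The idea is to force a surface of degree $d$ to have cuspidal edges along several disjoint curves. The normalization is then a homeomorphism, so the topology does not see the edges, except at finitely many points where the normalization has cyclic quotient singularities. The Chern numbers of the normalization do depend on the edges. The same quotient singularity occurs on edges of different transversal types, and by transferring singular points from one type of edge to another we compensate for a change in $d$. As in the examples of Ebeling and of Libgober and Wood, the homeomorphisms come from matching numerical invariants and applying Freedman's theory, here in the form given by Boyer \cite{Boyer} for manifolds with boundary.

Section \ref{section:preliminaries} collects the results that we quote, constructs the surfaces and computes their invariants. The theorems are proved in Section \ref{section:mainresults}.

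\section{Preliminaries}\label{section:preliminaries}

Homology has integer coefficients, $\chi$ is the topological Euler characteristic and $\sigma$ is the signature. We write $\frac1q(1,c)$ for the quotient of $(\C^2,0)$ by the action $(s,t)\mapsto(\zeta s,\zeta^ct)$ of the $q$-th roots of unity. On a surface with such singularities every Weil divisor has a Cartier multiple, so intersection numbers are defined and rational.

\subsection{Hyperplane sections and Euler characteristics}

\begin{proposition}[Part II, Section 1.2 in \cite{GM}]\label{lefschetz}
Let $Z$ be a smooth connected complex algebraic variety of dimension $3$, not necessarily complete, and let $g\colon Z\to\bbP^N$ be a morphism with finite fibres. For a general hyperplane $H$, the set $g^{-1}(H)$ is connected and $\pi_1(g^{-1}(H))\to\pi_1(Z)$ is an isomorphism.
\end{proposition}

\begin{proposition}[Parusi\'nski and Pragacz \cite{PP}]\label{PP}
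Let $V\subset\bbP^3$ be a surface of degree $d$ with a Whitney stratification, and let $G$ be a general surface of degree $d$. Then
$$\chi(V)=d^3-4d^2+6d-\sum_S\bigl(\chi(F_S)-1\bigr)\,\chi(S\setminus G),$$
where $S$ runs over the strata and $F_S$ is the Milnor fibre of $V$ at a point of $S$.
\end{proposition}

\subsection{Lattices and four-manifolds}

A sublattice $J$ of a lattice $U$ is {\bf primitive} if $U/J$ is torsion free. A vector $c\in U$ is {\bf characteristic} if $c\cdot x\equiv x\cdot x \pmod 2$ for all $x\in U$. We need the following case of James' integral version of Witt's theorem.

\begin{proposition}[James \cite{James}]\label{james}
Let $U$ be a unimodular lattice with positive and negative indices $b^+$ and $b^-$. Let $J,J'\subset U$ be primitive sublattices of rank $r<\min(b^+,b^-)$ which contain no characteristic vector of $U$. Then every isometry $J\to J'$ extends to an isometry of $U$.
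\end{proposition}

Let $W$ be a compact, oriented, simply connected, smooth $4$-manifold whose boundary is a connected rational homology sphere. By duality $H_2(W,\partial W)=H_2(W)^*$, and $H_1(\partial W)=H_2(W)^*/H_2(W)$.

\begin{proposition}[Theorem 0.7 and Proposition 0.8 in \cite{Boyer}]\label{boyer}
Let $W$ and $W'$ be two such manifolds, and let $\psi\colon\partial W\to\partial W'$ be an orientation preserving homeomorphism. Suppose that $\psi_*\colon H_1(\partial W)\to H_1(\partial W')$ is induced by an isometry $H_2(W)\to H_2(W')$. Then $\psi$ extends to a homeomorphism $W\to W'$.
\end{proposition}

\subsection{Surfaces with cuspidal edges}\label{section:edges}

Fix finitely many quadruples of positive integers $(p_i,q_i,e_i,f_i)$, where $p_i,q_i\geq2$ are coprime. Choose general forms $y_i$ and $w_i$ on $\bbP^3$, of degrees $e_i$ and $f_i$. The curves $C_i=\{y_i=w_i=0\}$ are pairwise disjoint smooth complete intersections. Consider the homogeneous ideal
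$$I=\prod_i\,(y_i^{p_i},w_i^{q_i}).$$
It is generated in degrees at most $d_0=\sum_i\max(p_ie_i,q_if_i)$.

\begin{definition}
For $d>d_0$, a {\bf surface of degree $d$ with cuspidal edges} $(p_i,q_i,e_i,f_i)$ is the zero set $V$ of a general form $F\in I_d$. We call $(p_i,q_i)$ the {\bf type} of the edge $C_i$, and we put
$$\delta_i=e_if_i,\qquad m_i=\delta_i(d-q_if_i),\qquad n_i=\delta_i(d-p_ie_i).$$
\end{definition}

We drop the index $i$ when only one edge is involved.

\begin{proposition}\label{structure}
The surface $V$ is irreducible of degree $d$, and its normalization $Y\to V$ is a homeomorphism. The singularities of $Y$ are, for each $i$, exactly $m_i$ points $\frac1{p_i}(1,-q_i)$ and $n_i$ points $\frac1{q_i}(1,-p_i)$. The smooth locus $Y_\reg$ is simply connected.
\end{proposition}

\begin{proof}
By Bertini's theorem the scheme $F=0$ is smooth away from the edges, and hence reduced. Fix an edge $C$, and let $I'$ be the product of the ideals attached to the other edges. Then
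$$F=a\,y^p+b\,w^q$$
with $a\in I'_{d-pe}$ and $b\in I'_{d-qf}$ general. These two linear systems have no base points on $C$, because $d>d_0$. So $a$ and $b$ have respectively $n$ and $m$ zeros on $C$, all of them simple, and they have no common zero there. After multiplying $y$ and $w$ by units, we get local coordinates $(y,w,z)$ in which $V$ has one of the following equations and parametrizations:
\begin{equation}\label{models}
\begin{array}{lll}
ab\neq0: & y^p=w^q, & (y,w,z)=(s^q,\,s^p,\,t),\\
a=0: & zy^p=w^q, & (y,w,z)=(s^q,\,s^pt,\,t^q),\\
b=0: & y^p=zw^q,\qquad & (y,w,z)=(s^qt,\,s^p,\,t^p).
\end{array}
\end{equation}
Since $p$ and $q$ are coprime, these formulas give finite bijective maps onto $V$ from $\C^2$, from $\frac1q(1,-p)$ and from $\frac1p(1,-q)$ respectively. They are therefore the local normalizations. In particular $V$ is locally irreducible and, being connected, it is irreducible.

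It remains to prove the last assertion. Let $X$ be the normalized blow-up of $\bbP^3$ along $I$. Over an edge it is the weighted blow-up with weights $(q,p)$ for $(y,w)$. In local coordinates $(y,w,z)$ it has two charts. One is the quotient of an open subset of $\C^3$ by $(s,t,z)\mapsto(\zeta s,\zeta^{-p}t,z)$, $\zeta^q=1$, with $y=s^q$ and $w=s^pt$. Its singular locus is the curve $s=t=0$. The other chart is symmetric.

The system $I_d$ defines a morphism $g\colon X\to\bbP^N$. This morphism is finite, since $I_{d-1}$ already generates the ideal sheaf and so $I_d$ embeds the blow-up. Let $\widehat V=g^{-1}(H)$, where $H$ is the general hyperplane given by $F$. In the chart above $F=s^{pq}(a+bt^q)$, so $\widehat V$ has equation $a+bt^q=0$. Looking at both charts, we see that $\widehat V$ has exactly one point over each point of $C$, and that this point is singular on $X$ exactly when $ab=0$. Hence $\widehat V\to V$ is a homeomorphism, and it identifies $\widehat V\cap X_\reg$ with $Y_\reg$.

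The variety $X_\reg$ is simply connected, because it contains the simply connected variety $\bbP^3\setminus\bigcup C_i$ as a dense Zariski open subset. Proposition \ref{lefschetz}, applied to $g|_{X_\reg}$, finishes the proof.
\end{proof}

\subsection{Chern numbers of the normalization}

Put $\lambda(k)=(k-1)^2/k$. For a type $(p,q)$ put $\mu=(p-1)(q-1)$ and
$$\alpha_{pq}(d)=\mu\Bigl(8-2d+\frac{\mu d}{pq}\Bigr),\qquad
\beta_{pq}(d)=\mu\Bigl(4-d-\frac dp-\frac dq\Bigr).$$

\begin{proposition}\label{chern}
With sums taken over the edges, we have
\begin{align}
K_Y^2&=d(d-4)^2+\sum\Bigl(\alpha_{pq}(d)\,\delta-\lambda(p)\lambda(q)(m+n)\Bigr),\label{eqK}\\
\chi(Y)&=d^3-4d^2+6d+\sum\beta_{pq}(d)\,\delta\label{eqchi}\\
&\qquad-\sum\Bigl((p-1)(\lambda(q)+1)\,m+(q-1)(\lambda(p)+1)\,n\Bigr).\notag
\end{align}
\end{proposition}

\begin{proof}
Let $h$ be the pull-back to $Y$ of the hyperplane class, and let $\Gamma\subset Y$ be the reduced curve over an edge $C$. Then $h^2=d$ and $h\cdot\Gamma=\delta$. In the first model of (\ref{models}), the generator $dw\wedge dz/y^{p-1}$ of the dualizing sheaf of $V$ pulls back to $p\,s^{-\mu}ds\wedge dt$. Therefore
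$$K_Y=(d-4)h-\sum\mu\,\Gamma .$$
By (\ref{models}), the divisor of $y$ on $Y$ is $q\Gamma+R$, where $R$ meets $\Gamma$ only at the $m$ zeros of $b$. At each of them $\Gamma$ and $R$ are the images of the coordinate axes in $\frac1p(1,-q)$, so their local intersection number is $1/p$. Thus $e\delta=q\,\Gamma^2+m/p$. Since $pe\delta=d\delta-n$, we get
$$\Gamma^2=\frac{d\delta-m-n}{pq}.$$
The curves $\Gamma$ are disjoint, so $K_Y^2=d(d-4)^2+\sum\bigl(\mu^2\Gamma^2-2(d-4)\mu\delta\bigr)$. This is (\ref{eqK}), because $\mu^2/(pq)=\lambda(p)\lambda(q)$.

In the first model the Milnor fibre has Euler characteristic $1-\mu$. The second model is weighted homogeneous, with Milnor fibre $\{zy^p-w^q=1\}$. This is the disjoint union of $\C^*\times\C$ and of $q$ lines, so its Euler characteristic is $q$. Likewise, in the third model it is $p$. Proposition \ref{PP} gives
$$\chi(Y)=\chi(V)=d^3-4d^2+6d+\sum\Bigl(\mu\bigl(\chi(C)-m-n-d\delta\bigr)-(p-1)m-(q-1)n\Bigr).$$
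To obtain (\ref{eqchi}), substitute
$$\chi(C)=\delta(4-e-f)=4\delta-\frac{d\delta-n}{p}-\frac{d\delta-m}{q}.$$
\end{proof}

\section{Main results}\label{section:mainresults}

\subsection{A sextic homeomorphic to a quartic}

The first example is the two-dimensional version of Zariski's plane sextic with six cusps on a conic.

\begin{theorem}\label{sextic}
Let $y$ and $w$ be general forms on $\bbP^3$ of degrees $3$ and $2$. The sextic $V=\{y^2=w^3\}$ is homeomorphic to a smooth quartic surface.
\end{theorem}

\begin{proof}
Let $(x:s)$ be coordinates on $\bbP^4$. The linear system spanned by $s^2$ and the quadrics in $x$ has no base points, and the same holds for $s^3$ and the cubics in $x$. By Bertini's theorem
$$Y=\{s^2=w(x),\ s^3=y(x)\}$$
is a smooth complete intersection of type $(2,3)$, hence a K3 surface. The projection $(x:s)\mapsto x$ maps $Y$ bijectively onto $V$, since $s=y/w$ where $w\neq0$ and $s=0$ elsewhere. So $V$ is homeomorphic to $Y$. A smooth quartic is also a K3 surface, and all K3 surfaces are diffeomorphic \cite{Kodaira}.
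\end{proof}

\subsection{Many degrees in one homeomorphism type}

We first deduce a criterion for homeomorphism from the theorems of James and Boyer.

\begin{proposition}\label{criterion}
Let $Y$ and $Y'$ be singular projective surfaces having only cyclic quotient singularities, with the same number of points of each analytic type. Suppose that:
\begin{enumerate}
\item $Y_\reg$ and $Y'_\reg$ are simply connected;
\item $K_Y^2=K_{Y'}^2$ and $\chi(Y)=\chi(Y')$;
\item each of $Y$ and $Y'$ carries a line bundle of odd self-intersection;
\item the minimal resolution $\T Y$ has fewer than $\min(b^+(\T Y),b^-(\T Y))$ exceptional curves.
\end{enumerate}
Then there is an orientation preserving homeomorphism $Y\to Y'$.
\end{proposition}

\begin{proof}
By (1), the minimal resolutions $\T Y$ and $\T Y'$ are simply connected. By (2) and the hypothesis on the singularities they have the same $K^2$ and the same $\chi$. Hence they have the same second Betti number and the same signature $(K^2-2\chi)/3$. The unimodular lattices $U=H_2(\T Y)$ and $U'=H_2(\T Y')$ are odd by (3) and indefinite by (4), so they are isometric.

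Take disjoint closed plumbing neighbourhoods of the exceptional chains of $\T Y$, and join them in a row by thickened arcs. We obtain a submanifold $N\subset\T Y$, which is the boundary connected sum of the plumbings. Define $N'\subset\T Y'$ in the same way. There is an orientation preserving diffeomorphism $\psi\colon N\to N'$ which matches the exceptional curves. Let $W$ and $W'$ be the closures of the complements of $N$ and $N'$. Their boundaries are connected sums of lens spaces. They are simply connected by (1), since removing arcs from a $4$-manifold does not change its fundamental group.

The negative definite lattice $J=H_2(N)$ embeds in $U$. As $H_1(N)=0$, we have
$$U/J=H_2(\T Y,N)=H_2(W,\partial W)=H_2(W)^*,$$
so $J$ is primitive. In the same way, the sequence of the pair $(\T Y,W)$ gives $H_2(W)=J^\perp$ and $U/J^\perp=H_2(N,\partial N)=J^*$. By (3) there is a vector of odd square in $J^\perp$, so $J$ contains no characteristic vector of $U$. All this also holds for $J'=H_2(N')$. By (4) and Proposition \ref{james}, the isometry $\psi_*\colon J\to J'$ extends to an isometry $\Theta\colon U\to U'$. It restricts to an isometry $H_2(W)\to H_2(W')$.

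The two boundary maps
$$U\to H_2(W,\partial W)\to H_1(\partial W),\qquad U\to H_2(N,\partial N)\to H_1(\partial N)=H_1(\partial W)$$
are onto, and they differ by a sign. Through the second one $\Theta$ induces $\psi_*$ on $H_1(\partial W)$, because $\Theta|_J=\psi_*$. Hence it does so through the first one. By Proposition \ref{boyer}, the map $\psi|_{\partial W}$ extends to a homeomorphism $W\to W'$. Gluing it to $\psi$, we get an orientation preserving homeomorphism $\T Y\to\T Y'$ which matches the exceptional chains. It descends to a homeomorphism $Y\to Y'$.
\end{proof}

The next lemma lets us vary the numbers of singular points while the total degree of the edges stays fixed.

\begin{lemma}\label{squares}
Let $k\geq2$ be an integer, $A=16k(k+1)$ and $S=16k^3+8k^2+8k$. For all integers $0\leq\xi,\eta<k^3$ there are $32$ pairs of integers $(e,f)$, with $1\leq e,f\leq2k$, such that
$$\sum ef=A,\qquad\sum e^2f=S+2\xi,\qquad\sum ef^2=S+2\eta.$$
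\end{lemma}

\begin{proof}
Write $\eta=k\eta_1+\eta_0$ with $0\leq\eta_0<k$ and $0\leq\eta_1<k^2$. By Lagrange's theorem, $\eta_1=\sum_{j=1}^4x_j^2$ and $\eta_0=\sum_{j=1}^4z_j^2$ with $0\leq x_j,z_j<k$. For the sixteen pairs $(k,k\pm x_j)$ and $(1,k\pm z_j)$ the three sums are
$$8k^2+8k,\qquad 8k^3+8k,\qquad 8k^3+8k^2+2\eta.$$
The other sixteen pairs are obtained from $\xi$ in the same way, with the roles of $e$ and $f$ exchanged.
\end{proof}

\begin{theorem}\label{main}
There is $\varepsilon>0$ with the following property. For every sufficiently large odd integer $D$ there are irreducible and locally irreducible surfaces $V_d\subset\bbP^3$ with ${\rm deg}(V_d)=d$, one for each integer $d$ satisfying
$$D\leq d\leq(1+\varepsilon)D,\qquad d\equiv D\pmod{30240},$$
such that any two of them are homeomorphic by an orientation preserving homeomorphism.
\end{theorem}

\begin{proof}
Let $L\geq1000$ be a constant, to be fixed in Step 1. Put $k=\lfloor D/L\rfloor$, and let $A$ and $S$ be as in Lemma \ref{squares}. We use the three types
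$$(p,q)=(2,3),\quad(2,5),\quad(3,5).$$
For each type choose integers $0\leq\xi_{pq},\eta_{pq}<k^3$, and take $32$ edges of that type with the degrees $(e,f)$ given by the lemma. Then $d_0\leq96\cdot10k<D$. So for each $d$ with $D\leq d\leq2D$ we have a surface of degree $d$ with these edges. Let $Y$ be its normalization.

The sums of the numbers $\delta$, $m$ and $n$ over the edges of type $(p,q)$ are
\begin{equation}\label{counts}
A,\qquad m_{pq}=dA-q(S+2\eta_{pq}),\qquad n_{pq}=dA-p(S+2\xi_{pq}).
\end{equation}
Note that $\frac13(1,-2)=\frac13(1,-5)=\frac13(1,1)$, and that $\frac15(1,3)\cong\frac15(1,2)$. By Proposition \ref{structure}, the singularities of $Y$ are
\begin{equation}\label{basket}
\begin{array}{ll}
m_{23}+m_{25} & \mbox{points } \frac12(1,1),\\[2pt]
n_{23}+m_{35} & \mbox{points } \frac13(1,1),\\[2pt]
n_{25}+n_{35} & \mbox{points } \frac15(1,2).
\end{array}
\end{equation}

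\medskip
\noindent{\bf Step 1. The choice of $L$.} We have $A\leq32d^2/L^2$ and $0<m_{pq},n_{pq}\leq dA$. Each singular point gives at most two exceptional curves on the minimal resolution $\T Y$. Let $r$ be the total number of these curves. By Proposition \ref{chern}, the quantities
$$r,\qquad|K_{\T Y}^2-d^3|,\qquad|\chi(\T Y)-d^3|$$
are at most an absolute constant times $d^2+d^3/L^2$. The same then holds for $|b^+(\T Y)-d^3/3|$ and $|b^-(\T Y)-2d^3/3|$. We fix $L$ so large that condition (4) of Proposition \ref{criterion} holds for all large $D$, whatever the values of $d$, $\xi_{pq}$ and $\eta_{pq}$.

\medskip
\noindent{\bf Step 2. Matching the invariants.} Let $V_D$ be the surface of degree $D$ obtained when all the $\xi_{pq}$ and $\eta_{pq}$ equal $\lfloor k^3/2\rfloor$. Let $d=D+\Delta$, where $0\leq\Delta\leq D$ and $\Delta$ is divisible by $30240=30\cdot1008$. We look for a surface $V_d$ whose six numbers $m_{pq},n_{pq}$ differ from those of $V_D$ by the following amounts, for suitable integers $u$ and $v$:
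\begin{equation}\label{moves}
\begin{array}{c|c|c|c|c|c}
m_{23}&m_{25}&n_{23}&m_{35}&n_{25}&n_{35}\\ \hline
30u&-30u&20v&-20v&0&0
\end{array}
\end{equation}
Such a change does not affect the list (\ref{basket}). Put
\begin{align*}
P(x)&=x(x-4)^2+A\bigl(\alpha_{23}(x)+\alpha_{25}(x)+\alpha_{35}(x)\bigr),\\
Q(x)&=x^3-4x^2+6x+A\bigl(\beta_{23}(x)+\beta_{25}(x)+\beta_{35}(x)\bigr).
\end{align*}
We have $\lambda(2)=\frac12$, $\lambda(3)=\frac43$ and $\lambda(5)=\frac{16}5$, so that
$$30\bigl(\lambda(5)-\lambda(3)\bigr)=56,\qquad20\bigl(\lambda(5)-\lambda(2)\bigr)=54.$$
By Proposition \ref{chern}, in passing from $V_D$ to $V_d$ the numbers $K_Y^2$ and $\chi(Y)$ increase respectively by
\begin{equation}\label{system}
P(d)-P(D)+28u+72v\qquad\mbox{and}\qquad Q(d)-Q(D)+56u+108v.
\end{equation}
The determinant of the coefficients of $u$ and $v$ is $28\cdot108-72\cdot56=-1008$. The polynomials $30P$ and $30Q$ have integer coefficients, so $P(d)-P(D)$ and $Q(d)-Q(D)$ are integers divisible by $1008$. Hence there are unique integers $u$ and $v$ for which both expressions (\ref{system}) vanish. Since $A\leq D^2$, they satisfy $|u|,|v|\leq c_1D^2\Delta$, where $c_1$ is an absolute constant.

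\medskip
\noindent{\bf Step 3. Realizing the change.} By (\ref{counts}), the change (\ref{moves}) is obtained by increasing the parameters as follows:
$$\eta_{23}\ \mbox{ by }\ \frac{A\Delta-30u}{6},\qquad
\eta_{25}\ \mbox{ by }\ \frac{A\Delta+30u}{10},\qquad
\eta_{35}\ \mbox{ by }\ \frac{A\Delta+20v}{10},$$
$$\xi_{23}\ \mbox{ by }\ \frac{A\Delta-20v}{4},\qquad
\xi_{25}\ \mbox{ by }\ \frac{A\Delta}{4},\qquad
\xi_{35}\ \mbox{ by }\ \frac{A\Delta}{6}.$$
These increments are integers, because $60$ divides $\Delta$. Their absolute values are at most $c_2D^2\Delta$, for an absolute constant $c_2\geq1$. Put $\varepsilon=1/(32c_2L^3)$. If $\Delta\leq\varepsilon D$ and $D$ is large, then $k\geq D/(2L)$, and the increments are at most $k^3/4$ in absolute value. So the new parameters lie in $[0,k^3)$, and the surface $V_d$ exists.

\medskip
The normalizations of $V_D$ and $V_d$ have the same singularities, the same $K^2$ and the same $\chi$. Their smooth loci are simply connected by Proposition \ref{structure}. The pull-backs of $\mathcal O(1)$ have the odd self-intersections $D$ and $d$. By Step 1 and Proposition \ref{criterion}, there is an orientation preserving homeomorphism between the two normalizations. By Proposition \ref{structure} it gives one between $V_D$ and $V_d$.
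\end{proof}

\subsection{What the topology does determine}

Some congruence condition is necessary in Theorem \ref{main}.

\begin{proposition}\label{parity}
Homeomorphic locally irreducible surfaces in $\bbP^3$ have degrees of the same parity.
\end{proposition}

\begin{proof}
Let $V$ be locally irreducible of degree $d$. Its normalization $Y\to V$ is a homeomorphism. By Mumford's theorem \cite{Mumford}, a point of a normal surface is smooth if and only if its local fundamental group is trivial. So the topological manifold $Y_\reg$ is determined by the space $V$. The conductor exponent of a plane branch is even, hence $K_Y\equiv(d-4)h\pmod2$, where $h$ is the hyperplane class. If $d$ is even, the intersection form on $H_2(Y_\reg)$ is therefore even. If $d$ is odd it is not, since a general hyperplane section lies in $Y_\reg$ and has self-intersection $d$.
\end{proof}

Finally, curves of singular points cannot be avoided in Theorem \ref{main}. This follows by combining classical results.

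\begin{theorem}\label{normal}
Let $V,V'\subset\bbP^3$ be normal surfaces. If there is an orientation preserving homeomorphism $\varphi\colon V\to V'$, then ${\rm deg}(V)={\rm deg}(V')$.
\end{theorem}

\begin{proof}
By Mumford's theorem $\varphi$ matches the singular points. Comparing nested conical neighbourhoods, we see that it induces homotopy equivalences of degree one between the corresponding links.

We claim that corresponding points have the same minimal good resolution graph. By Neumann \cite{Neumann}, this graph is determined by the oriented link. It is even determined by the fundamental group of the link, unless the link is a lens space or a torus bundle over the circle. A hypersurface singularity whose link is a lens space is of type $A_j$, and $j+1$ is the order of the fundamental group. A homotopy equivalence between torus bundles is homotopic to a homeomorphism, by Waldhausen \cite{Waldhausen}. This proves the claim.

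Let $\pi\colon\T V\to V$ be the minimal good resolution and let $d={\rm deg}(V)$. For a singular point $x$, let $E_x$ be the exceptional curve over $x$ and let $r_x$ be its number of components. Write $K_{\T V}=\pi^*K_V+\sum Z_x$, with $Z_x$ supported on $E_x$. By the adjunction formula $Z_x^2$ depends only on the graph, as do $\chi(E_x)$ and $r_x$. We have
$$K_{\T V}^2=d(d-4)^2+\sum Z_x^2,\qquad\chi(\T V)=\chi(V)+\sum(\chi(E_x)-1).$$
Additivity of the signature gives $\sigma(\T V)=\sigma(V_\reg)-\sum r_x$. The signature theorem $K_{\T V}^2=2\chi(\T V)+3\sigma(\T V)$ now reads
$$d(d-4)^2=2\chi(V)+3\sigma(V_\reg)+\sum_x\bigl(2\chi(E_x)-2-3r_x-Z_x^2\bigr).$$
The right hand side is the same for $V$ and $V'$. For $d=1,\dots,6$ the left hand side takes the values $9,8,3,0,5,24$, and from there on it is strictly increasing. So it determines $d$.
\end{proof}

We do not know whether the hypothesis on the orientation can be removed from Theorem \ref{normal}, nor whether one homeomorphism type can contain surfaces of infinitely many degrees.

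\begin{thebibliography}{99}

\bibitem{BD} G. Barthel and A. Dimca, \emph{On complex projective hypersurfaces which are homology-$\bbP_n$'s}, in: Singularities (Lille, 1991), London Math. Soc. Lecture Note Ser. 201, Cambridge Univ. Press, 1994, 1--27.

\bibitem{Boyer} S. Boyer, \emph{Simply-connected $4$-manifolds with a given boundary}, Trans. Amer. Math. Soc. 298 (1986), 331--357.

\bibitem{FJS} A. Fernandes, Z. Jelonek and J. E. Sampaio, \emph{Bi-Lipschitz equivalent cones with different degrees}, arXiv:2309.07078.

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

\bibitem{James} D. G. James, \emph{On Witt's theorem for unimodular quadratic forms}, Pacific J. Math. 26 (1968), 303--316.

\bibitem{Kodaira} K. Kodaira, \emph{On the structure of compact complex analytic surfaces, I}, Amer. J. Math. 86 (1964), 751--798.

\bibitem{Mumford} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961), 5--22.

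\bibitem{Neumann} W. D. Neumann, \emph{A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981), 299--344.

\bibitem{PP} A. Parusi\'nski and P. Pragacz, \emph{A formula for the Euler characteristic of singular hypersurfaces}, J. Algebraic Geom. 4 (1995), 337--351.

\bibitem{Waldhausen} F. Waldhausen, \emph{On irreducible $3$-manifolds which are sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\end{thebibliography}

\end{document}
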